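\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding 3-uniform factorizations by exchanging colors]{Embedding factorizations of 3-uniform hypergraphs by exchanging colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian and Rodger determined when a hyperedge-coloring of $K_m^3$ can be embedded in an $r$-factorization of $K_n^3$, for $n>2m+(-1+\sqrt{8m^2-16m-7})/2$. We give a short proof of their theorem that relies on no other result. The hyperedges are colored greedily, and the degrees of the new vertices are then corrected by exchanging colors along trails. Neither amalgamations nor a detachment theorem is needed.

The same argument proves their second theorem, in which the pieces of hyperedges on the $m$ given vertices are also colored in advance. One additional recoloring lowers the bound in the first theorem from about $3.41m$ to $3m$.
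\end{abstract}

\keywords{complete 3-uniform hypergraphs, embedding, factorization, color exchange}
\maketitle

\section{Introduction}

A \textit{$q$-hyperedge-coloring} of a hypergraph gives each hyperedge one of the colors $1,\dots,q$. It is an \textit{$r$-factorization} if every vertex lies in exactly $r$ hyperedges of each color. Let $K_n^h$ denote the hypergraph of all $h$-subsets of an $n$-set. A coloring of $K_m^h$ is \textit{embedded} in a coloring of $K_n^h\supseteq K_m^h$ if the two agree on $K_m^h$ and every color of the first is a color of the second.

Baranyai \cite{Bar} proved that $K_n^h$ has an $r$-factorization whenever the natural divisibility conditions hold. Cameron \cite{Cam} then raised the problem of completing partial 1-factorizations. We consider the following version of it.
\begin{itemize}
\item[] Which colorings of $K_m^3$ can be embedded in an $r$-factorization of $K_n^3$?
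\end{itemize}
For colorings that are already factorizations, see \cite{BB,HH,BN,B26}. For arbitrary colorings, Bahmanian and Rodger \cite{BR} gave the answer when $n$ exceeds roughly $(2+\sqrt2)m$. Their proof merges the new vertices into a single vertex and colors the resulting amalgamation. It then verifies the multiplicities and degrees at the merged vertex, and splits that vertex by a fair detachment theorem \cite{B12}, which is the hard part. The later extensions to larger hyperedges \cite{B19,BJ,WFW} follow the same plan.

The proof given here never leaves $K_n^3$. It keeps track only of the degrees of the given vertices and the sizes of the color classes, and it uses no detachment, flow or matching theorem. Baranyai's theorem is not assumed either. Section \ref{sec:rearr} contains the only lemma, and Section \ref{sec:embed} deduces the theorem of Bahmanian and Rodger (Theorem \ref{thm:main}). We then show separately that $n\geq 3m$ is enough (Theorem \ref{thm:3m}); we have not found this bound in the literature. Section \ref{sec:pieces} derives the second theorem of \cite{BR} from the same lemma.

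Both ideas in the main proof come from earlier work. The greedy coloring is that of \cite{BR}, and our ways of writing the bound on $n$ and of filling the color classes are close to those of Wang, Feng and Wang \cite{WFW}. Exchanging colors between two interchangeable vertices, guided by an auxiliary graph on the colors, is the idea behind Bryant's elementary theorem on almost regular colorings \cite{Bry}. Lemma \ref{lem:rearr} is a special case of that theorem, and we prove it in full by following a single trail. Our contribution is to show that a greedy coloring and this one exchange make up the entire proof.

For graphs, the corresponding embedding problem was solved by Rodger and Wantland \cite{RW}. The extra step in Theorem \ref{thm:3m} also has its roots in graph theory. It borrows the three-vertex count from the usual proof of Shannon's edge-coloring bound \cite{Sha}, and for $r=1$ it could be replaced by the list version of that bound \cite{BKW}.

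\section{Rearrangements of colored hypergraphs}\label{sec:rearr}

Throughout, $n\geq3$ and $V$ is a set of $m$ vertices of $K_n^3$. The vertices in $V$ are \textit{old} and the others are \textit{new}. We call the hyperedges of $K_n^3$ \textit{triples} and write $abc$ for $\{a,b,c\}$. In a full or partial coloring, $d_j(v)$ is the number of hyperedges of color $j$ that contain $v$.

The \textit{trace} of a triple $T$ is $T\cap V$. A \textit{rearrangement} of a coloring of $K_n^3$ is obtained by permuting colors among triples with the same trace. It preserves the color of each triple inside $V$, the degrees $d_j(v)$ of the old vertices, and the number of triples of each color.

\begin{lemma}\label{lem:rearr}
Suppose that $K_n^3$ is colored so that each color appears on exactly $rn/3$ triples, and $d_j(v)=r$ for every old vertex $v$ and every color $j$. Then some rearrangement of this coloring is an $r$-factorization.
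\end{lemma}

\begin{proof}
Choose a rearrangement that minimizes $\Phi=\sum_{j,z}d_j(z)^2$, the sum being over all colors and all vertices. Suppose that it is not an $r$-factorization. In each color the average degree is $r$ and the old vertices have degree $r$. Hence there are a color $j$ and new vertices $x,y$ with $d_j(x)>r>d_j(y)$. For each color $s$ put $\delta_s=d_s(x)-d_s(y)$, so that $\delta_j\geq2$.

Form a directed multigraph on the colors, with loops allowed: for each pair $\{a,b\}$ of vertices other than $x$ and $y$, draw an arc from the color of $xab$ to the color of $yab$. Triples containing both $x$ and $y$ cancel in $\delta_s$, so $\delta_s$ is the outdegree of $s$ minus its indegree. Start at $j$ and follow unused arcs for as long as possible. Since $\delta_j>0$, this trail ends at a color $i\neq j$. It has used every arc leaving $i$, and has entered $i$ once more than it has left, so $\delta_i\leq-1$.

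For each arc of the trail, exchange the colors of its two triples $xab$ and $yab$. These have the same trace, so the result is again a rearrangement. The exchange at an arc from $s$ to $t$ makes $x$ trade a triple of color $s$ for one of color $t$, makes $y$ do the opposite, and changes no other degree. Along the trail these trades telescope. Thus $d_j(x)$ and $d_i(y)$ fall by one, $d_j(y)$ and $d_i(x)$ rise by one, and all other degrees stay the same. So $\Phi$ changes by $2(1-\delta_j)+2(1+\delta_i)\leq-2$, contrary to its minimality.
\end{proof}

\section{Completing partial hyperedge-colorings to factorizations}\label{sec:embed}

We first prove the main theorem of \cite{BR} with its original bound, and afterwards show how the bound can be lowered.

\begin{theorem}[{Bahmanian and Rodger \cite[Theorem 3.1]{BR}}]\label{thm:main}
Let $n>2m+(-1+\sqrt{8m^2-16m-7})/2$, and let a $q$-hyperedge-coloring of $K_m^3$ on the vertex set $V$ be given. It has an embedding in an $r$-factorization of $K_n^3$ if and only if
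\begin{enumerate}[\upshape(i)]
\item $3\mid rn$,
\item $r\mid\binom{n-1}{2}$,
\item $q\leq\binom{n-1}{2}/r$, and
\item $d_j(v)\leq r$ for all $v\in V$ and $1\leq j\leq q$.
\end{enumerate}
\end{theorem}

\begin{proof}
An $r$-factorization of $K_n^3$ has $k=\binom{n-1}{2}/r$ colors, each appearing on $rn/3$ triples and $r$ times at every vertex. So (i)--(iv) are necessary.

Conversely, assume (i)--(iv) and use the colors $1,\dots,k$. If $m\leq3$, then at most one triple has been colored, and any $r$-factorization will do after its colors are renamed. In that case take $V=\varnothing$ and $m=0$, and go directly to step (III). If $m\geq4$, then
\begin{equation}\label{eq:bound}
\binom{n-m}{2}+1>\frac12\binom{n-1}{2}=\frac{rk}{2}
\qquad\text{and}\qquad n\geq3m.
\end{equation}
Indeed, the first inequality says that $n^2-(4m-1)n+2m^2+2m+2>0$, and by hypothesis $n$ exceeds the larger root of this quadratic. The second holds because $8m^2-16m-7\geq(2m-1)^2$ for $m\geq4$.

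Call a color $j$ \textit{free} at an old vertex $v$ if $d_j(v)<r$. We color the remaining triples one at a time, always using a color that is free at each old vertex of the triple. Since $v$ lies in $rk$ triples, $\sum_j(r-d_j(v))$ counts the uncolored triples through $v$. So at every stage,
\begin{equation}\label{eq:free}
\text{if $t$ triples through $v$ are uncolored, then at least $t/r$ colors are free at $v$.}
\end{equation}

\begin{enumerate}[(I)]
\item \textit{Triples with two old vertices.} When a triple with trace $\{v,w\}$ is reached, both it and the $\binom{n-m}{2}$ triples with trace $\{v\}$ are uncolored. By \eqref{eq:bound} and \eqref{eq:free}, more than half of the colors are free at $v$. The same is true at $w$, so some color is free at both.

\item \textit{Triples with one old vertex.} By \eqref{eq:free}, a free color is always available. After this step no triple through an old vertex $v$ is uncolored, so $d_j(v)=r$ for every $j$.

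\item \textit{Triples with no old vertex.} Every triple colored so far meets $V$, so each color has been used at most $rm\leq rn/3$ times. As $rn/3$ is an integer and $k\cdot rn/3=\binom n3$, the remaining triples can be colored so that each color is used exactly $rn/3$ times.
\end{enumerate}
By Lemma \ref{lem:rearr}, some rearrangement of this coloring is an $r$-factorization, and it agrees with the given coloring on $K_m^3$.
\end{proof}

The bound on $n$ cannot be dropped \cite[Lemma 3.2]{BR}. However, only step (I) needs more than $n\geq3m$, and the difference disappears if we allow a triple to be recolored.

\begin{theorem}\label{thm:3m}
Theorem \ref{thm:main} remains true when its bound on $n$ is replaced by $n\geq3m$.
\end{theorem}

\begin{proof}
We need only carry out step (I), and may assume that $m\geq4$. Put $P=\binom{n-m}{2}$. From $n\geq3m$ we obtain
\begin{equation}\label{eq:3m}
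\frac{P}{rk}=\frac{n-m}{n-1}\cdot\frac{n-m-1}{n-2}>\frac49,
\qquad
P-\frac{m(n-m)}{2}\geq m(m-1)>\binom{m-1}{2}.
\end{equation}
Color as many of the triples with exactly two old vertices as possible, subject to $d_j(u)\leq r$ for all old $u$ and all $j$. Let $F(u)$ be the set of colors free at $u$. By \eqref{eq:free} and \eqref{eq:3m}, $|F(u)|\geq P/r>k/3$.

Suppose that a triple $vwx$ with trace $\{v,w\}$ is left uncolored. Then $F(v)$ and $F(w)$ are disjoint, so for every old $u$ the set $F(u)$ meets at least one of them. By symmetry, assume that $F(u)\cap F(w)=\varnothing$ for at most $m/2$ old vertices $u$.

No color in $F(v)$ is free at $w$, so $r|F(v)|\geq P$ triples through $w$ have a color in $F(v)$. At most $\binom{m-1}{2}$ of them lie inside $V$. The others have the form $wuy$ with $u$ old and $y$ new, and at most $m(n-m)/2$ of these have $F(u)\cap F(w)=\varnothing$. By \eqref{eq:3m}, some such triple $wuy$ therefore has a color $i\in F(v)$ while $F(u)\cap F(w)$ contains a color $j$. In particular, $u\neq v$. Recolor $wuy$ with $j$. Now $i$ is free at both $v$ and $w$, so $vwx$ can be colored, contrary to maximality.
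\end{proof}

\section{Extending colorings of traces}\label{sec:pieces}

The nonempty traces of the triples of $K_n^3$, counted with multiplicity, form the hypergraph
\[
\mathcal F=K_m^3\cup(n-m)K_m^2\cup\binom{n-m}{2}K_m^1
\]
on $V$. A coloring of $K_n^3$ \textit{extends} a coloring of $\mathcal F$ if it uses the same colors and induces that coloring on the traces, up to the order of repeated hyperedges. Let $e_j$, $f_j$ and $g_j$ be the numbers of hyperedges of $\mathcal F$ of color $j$ that have size 3, 2 and 1, respectively.

\begin{theorem}[{Bahmanian and Rodger \cite[Theorem 4.1]{BR}}]\label{thm:pieces}
Some $r$-factorization of $K_n^3$ extends a given $k$-hyperedge-coloring of $\mathcal F$ if and only if
\begin{enumerate}[\upshape(i)]
\item $3\mid rn$,
\item $r\mid\binom{n-1}{2}$,
\item $k=\binom{n-1}{2}/r$,
\item $d_j(v)=r$ for all $v\in V$ and $1\leq j\leq k$, and
\item $f_j+2e_j\geq r(m-n/3)$ for $1\leq j\leq k$.
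\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i)--(iv) are necessary as before. Under (iv) we have $3e_j+2f_j+g_j=rm$, so (v) is equivalent to $e_j+f_j+g_j\leq rn/3$, which is the form used in \cite{B19}. Each color of an $r$-factorization appears on only $rn/3$ triples, so (v) is necessary too.

Conversely, match the hyperedges of $\mathcal F$ with the triples that have them as traces, and copy the colors. By (v), no color is used more than $rn/3$ times, so the triples that miss $V$ can be colored as in step (III). Lemma \ref{lem:rearr} now gives an $r$-factorization with the same colors on each trace.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B12} M. A. Bahmanian, Detachments of hypergraphs I: The Berge--Johnson problem, \textit{Combin. Probab. Comput.} 21 (2012), 483--495.

\bibitem{B19} A. Bahmanian, Extending edge-colorings of complete hypergraphs into regular colorings, \textit{J. Graph Theory} (2019); arXiv:2102.02862.

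\bibitem{B26} A. Bahmanian, Connected fair detachments of hypergraphs II, arXiv:2610.07287.

\bibitem{BJ} A. Bahmanian and A. Johnsen, Embedding irregular colorings into connected factorizations, arXiv:2209.06402.

\bibitem{BN} A. Bahmanian and M. Newman, Embedding factorizations for 3-uniform hypergraphs II: $r$-factorizations into $s$-factorizations, \textit{Electron. J. Combin.} 23(2) (2016), P2.42.

\bibitem{BR} A. Bahmanian and C. A. Rodger, Embedding factorizations for 3-uniform hypergraphs, \textit{J. Graph Theory} 73 (2013), 216--224; arXiv:1710.05949.

\bibitem{Bar} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \textit{Infinite and Finite Sets}, Vol. I, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 91--108.

\bibitem{BB} Zs. Baranyai and A. E. Brouwer, Extension of colourings of the edges of a complete (uniform hyper)graph, Report ZW 91/77, Mathematisch Centrum, Amsterdam, 1977.

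\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, \textit{J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{Bry} D. Bryant, On almost-regular edge colourings of hypergraphs, \textit{Electron. J. Combin.} 23(4) (2016), P4.7.

\bibitem{Cam} P. J. Cameron, \textit{Parallelisms of Complete Designs}, London Math. Soc. Lecture Note Series 23, Cambridge University Press, 1976.

\bibitem{HH} R. H\"aggkvist and T. Hellgren, Extensions of edge-colourings in hypergraphs I, in \textit{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 1, J\'anos Bolyai Math. Soc., 1993, 215--238.

\bibitem{RW} C. A. Rodger and E. B. Wantland, Embedding edge-colorings into 2-edge-connected $k$-factorizations of $K_{kn+1}$, \textit{J. Graph Theory} 19 (1995), 169--185.

\bibitem{Sha} C. E. Shannon, A theorem on coloring the lines of a network, \textit{J. Math. Phys.} 28 (1949), 148--151.

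\bibitem{WFW} X. Wang, T. Feng and S. Wang, Embedding arbitrary edge-colorings of hypergraphs into regular colorings, arXiv:2409.10950.

\end{thebibliography}

\end{document}
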